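\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\eps}{\varepsilon}
\newcommand{\w}{\mathbf w}
\newcommand{\g}{\mathbf g}
\newcommand{\bb}{\mathbf b}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\Tm}{T_{\max}}

\begin{document}

\title[Blow-up with physical boundary conditions]{Finite-time blow-up for the three-dimensional chemotaxis--fluid model with physical boundary conditions in a Lipschitz domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tuval et al.\ modelled aerobic bacteria in a drop of water by a chemotaxis--Navier--Stokes system in which the oxygen level is prescribed on the boundary. We show that this problem is not globally well-posed in three-dimensional Lipschitz domains. The equations have linear diffusion, constant attractive sensitivity and linear consumption, and the boundary value is constant. For every small oxygen diffusion rate we find a boundary value and a bounded Lipschitz domain, smooth except at one point, in which the bacterial density blows up in finite time. The water is initially saturated and at rest, and the blow-up is stable under perturbations of the initial density. The domain is a self-similar chain of balls joined by thin tubes. A ball releases its bacteria abruptly when its oxygen runs out, and the oxygen boundary layer in the tubes obstructs the return flow. The bacteria are thereby driven through infinitely many scales in finite time.
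\end{abstract}
\maketitle

\section{Introduction}

Aerobic bacteria swim up the gradient of the oxygen they consume, and in a drop of water they collect in a thin layer under the free surface. To explain this, Tuval et al.\ \cite{Tuval} coupled a chemotaxis system to the equations of a viscous fluid. In the form considered by Carrillo, Hong and Wang \cite{CHW}, the model is
\begin{equation}\label{sys}
\begin{cases}
u_t+\w\cdot\nabla u=\Delta u-\nabla\cdot(u\nabla v),\\
v_t+\w\cdot\nabla v=\eps\Delta v-uv,\\
\w_t+\w\cdot\nabla\w+\nabla p=\mu\Delta\w+u\,\g,\qquad\nabla\cdot\w=0,
\end{cases}
\end{equation}
in a bounded domain $\Omega$, with the physical boundary conditions
\begin{equation}\label{bc}
(\nabla u-u\nabla v)\cdot\nu=0,\qquad v=v_*,\qquad \w=0\qquad\text{on }\partial\Omega .
\end{equation}
Here $u$ is the bacterial density, $v$ the oxygen concentration and $\w$ the velocity. The constants $\eps,\mu,v_*$ are positive, and the constant vector $\g$ accounts for buoyancy. If $\g=0$, a fluid at rest stays at rest, and \eqref{sys} reduces to
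\begin{equation}\label{ks}
u_t=\Delta u-\nabla\cdot(u\nabla v),\qquad v_t=\eps\Delta v-uv .
\end{equation}

For small $\eps$, the Dirichlet condition produces a boundary layer of width $\sqrt\eps$. This was proved for steady states by Lee, Wang and Yang \cite{LWY}, and for the one-dimensional evolution in \cite{CHW,HW}. As is pointed out in \cite{CHW}, in higher dimensions even global well-posedness is a basic problem. Lankeit and Winkler \cite{LW} obtained global radial solutions of \eqref{ks}, classical in the plane and weak in dimensions three to five. Wang, Winkler and Xiang \cite{WWX} obtained global generalized solutions of a three-dimensional chemotaxis--fluid system with prescribed boundary signal. These results do not decide whether singularities form in three dimensions.

Without a supply of oxygen, singularities are now known to be impossible in the main cases. Shi, Wang and Yang proved large-data global regularity for the Neumann problem for \eqref{ks}, with $\eps=1$, in smooth domains of every dimension \cite{SWY2}, and for the chemotaxis--Stokes system in $\mathbb R^3$ \cite{SWY1}. For the planar Navier--Stokes coupling see \cite{AKL} and the references there. The blow-up results known to us for consumption models with prescribed boundary signal concern different equations, notably ones with repulsive taxis \cite{WW,AKK}.

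In this paper we prove that solutions of \eqref{sys}--\eqref{bc}, and of \eqref{ks}, can blow up in three dimensions with no change in the equations or in the boundary conditions. The domain has a single non-smooth boundary point. It is a Lipschitz domain in the sense of \cite[Definition 1.2.1.2]{Gr}, which means that the boundary can be flattened locally by bi-Lipschitz maps. This is the class in which Horstmann, Meinlschmidt and Rehberg \cite{HMR} developed the local theory of Keller--Segel systems.

The mechanism is best seen in the variable $a=ue^{-v}$. The bacterial flux is $-e^v\nabla a$, so $a$ acts as a pressure and $e^v$ as a conductivity. Consider a chain of shrinking balls joined by thin tubes, with $v_*$ large. While a ball contains oxygen, its pressure is very small and its bacteria stay in it. When the oxygen runs out, the pressure rises by the factor $e^{v_*}$ and pushes bacteria into the next ball, where they reach a higher density. This alone does not sustain the process, because the smaller ball would in turn discharge mostly backwards, through the wider of its two tubes. The boundary layer prevents this. At moderate pressure the wall keeps a whole tube saturated, and the tube conducts well. At high pressure the oxygen is close to saturation only in a layer along the wall, and the conductance drops. Each tube therefore acts as a diode.

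There are two main difficulties. First, the reduction to a system of ordinary differential equations must be uniform over infinitely many scales, with all parameters fixed. We obtain it from energy estimates whose constants are only exponential in $v_*$. Second, the small balls must keep their oxygen until their turn comes, which is a very long time on their own scale. We prove this with a discrete barrier and the slow supply of oxygen through the wall. The reduction of diffusion problems in dumbbell domains to ordinary differential equations is a classical idea; see Hale and Vegas \cite{HV}. The idea of producing blow-up by delayed and abrupt transfers between consecutive scales, controlled by an induction, comes from Tao's work on an averaged Navier--Stokes equation \cite{Tao}.

Section \ref{s2} contains the construction of the domain and the main results. Section \ref{s3} derives the laws obeyed by the balls and the tubes. Section \ref{s4} proves the theorems. Local existence and the linear estimates we use are placed in the appendices.

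\section{Statement of main results}\label{s2}

\noindent\textbf{Notation.}
\begin{itemize}
\item We write $x=(x',z)\in\mathbb R^2\times\mathbb R$ and $\|\cdot\|_p$ for the $L^p$ norm in space. Throughout, $\chi:=v_*$ and $K:=2000$.
\item Four parameters are chosen in this order: a large absolute constant $N$, a small $\lambda\in(0,1/100)$, a large $\chi$, and a small $\delta>0$. Each may depend on the preceding ones, and $\delta$ also depends on $\mu$. All statements are understood for such a choice.
\item $c_0$ denotes absolute constants, and $C$ denotes constants that may depend on $\lambda$. Constants $C_\chi$ may depend on $N,\lambda,\chi,\mu$ but not on $\delta$. The symbol $o(1)$ refers to $\chi\to\infty$ with $N,\lambda$ fixed. All of these are uniform in time and in the indices $j,k$.
\item $P$ denotes a factor $e^{c_0\chi}$. Constants $C$ and powers of $\chi$ are absorbed in $P$.
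\end{itemize}

\subsection{Construction of the domain}
Set
\begin{equation}\label{par}
\begin{gathered}
\Lambda=\ln\chi,\quad h=e^{-N\chi},\quad \eta=e^{-6\chi},\quad\kappa=h^2e^\chi,\quad d=\lambda\Lambda\kappa,\quad\eps=\chi\Lambda\kappa^2,\\
r_j=\lambda^j,\qquad d_j=d\,r_j^{-2},\qquad\tau_j=\Lambda/d_j .
\end{gathered}
\end{equation}
The numbers $r_j,d_j,\tau_j$ are the length, density and time scales of the $j$-th ball. They satisfy
\begin{equation}\label{id}
\kappa\, r_{j-1}d_{j-1}\tau_j=r_j^3d_j,\qquad d\,\chi e^\chi=\lambda\eps h^{-2}.
\end{equation}
Only finitely many factors $P$ occur below, and their exponents do not depend on $N$ or $\lambda$. We fix $N$ so large that
\begin{equation}\label{N}
Ph^{1/5}\le\eta/4\qquad\text{for each of them.}
\end{equation}

For $j\ge0$ let $B_j$ be the open ball with centre $(0,0,2r_j)$ and radius $r_j$. Join $B_j$ to $B_{j+1}$ by the cylinder $\{|x'|<hr_j,\ 2r_{j+1}<z<2r_j\}$. This creates two circular re-entrant edges, which we round off by adding axisymmetric fillets within distance $hr_j/4$ of them. We do this in the same way for all $j$, keeping the meridian curve a smooth graph over the $z$-axis. We also arrange that, after magnification by $1/(hr_j)$, the fillets have $C^3$ bounds independent of $\chi$. The resulting domain is $\Omega$. It lies in $\{z>0\}$, and $\partial\Omega\setminus\{0\}$ is smooth, uniformly on the scale $h|x|$.

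To see that $\Omega$ is Lipschitz at $0$, write $\Omega\cap\{z<2\}=\{0<z<2,\ |x'|<R(z)\}$. Since $R(\lambda z)=\lambda R(z)$, the functions $R'$, $R/z$ and $z/R$ are bounded. For $z>0$, replace the radial variable $s=|x'|$ by $sz/R(z)$ if $s\le R(z)$, and by $s-R(z)+z$ if $s\ge R(z)$. Together with the identity for $z\le0$, this is a bi-Lipschitz map of $\{z<2\}$ that takes $\Omega$ to a circular cone.

The \emph{tubes} are
\[
\cT_j=\{|x'|<hr_j,\ z_j^-<z<z_j^+\},\qquad z_j^-=(3\lambda+h)r_j,\quad z_j^+=(1-h)r_j .
\]
The \emph{chamber} $Q_j$ is the component of $\Omega\setminus\bigcup_i\cT_i$ that contains $B_j$. It consists of $B_j$ and at most two collars of diameter at most $Chr_j$. Finally we set
\[
\bar u_0(x)=d\,\zeta_0(z),
\]
where $\zeta_0$ is smooth and nondecreasing, vanishes for $z\le1/3$ and equals $1$ for $z\ge2/3$. Thus all the bacteria start in or near the largest ball.

\subsection{Main results}
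We take saturated water at rest as the initial state:
\begin{equation}\label{ic}
(u,v,\w)|_{t=0}=(u_0,v_*,0),\qquad 0\le u_0\in L^\infty(\Omega).
\end{equation}
A \emph{bounded solution} on $[0,T]$ is a triple with
\[
u\in L^\infty_tL^\infty_x\cap L^2_tH^1\cap C_tL^2,\quad v-v_*\in L^\infty_t(W^{1,\infty}\cap H^1_0)\cap C_tL^2,\quad \w\in C_tH^1_{0,\sigma}.
\]
Here $H^1_{0,\sigma}$ is the $H^1$ closure of the solenoidal test fields. The first two equations hold weakly, with test functions in $H^1$ and $H_0^1$ respectively, and the third holds in the mild sense. By Proposition \ref{loc} there is a unique bounded solution on a maximal interval $[0,\Tm)$.

\begin{theorem}\label{main}
There is $\eps_0>0$ such that for every $\eps\in(0,\eps_0)$ there exist $v_*>0$ and a bounded Lipschitz domain $\Omega\subset\mathbb R^3$, with $\partial\Omega\setminus\{0\}$ smooth, that have the following property. Let $\mu>0$ and $\g\in\mathbb R^3$ be arbitrary, and let $r>0$ be sufficiently small (any $r>0$ if $\g=0$). Then there is a nonnegative $\bar u\in C^\infty(\overline{r\Omega})$ such that, for every $u_0\ge0$ in an $L^\infty$ neighbourhood of $\bar u$, the solution of \eqref{sys}, \eqref{bc}, \eqref{ic} in $r\Omega$ has $\Tm<\infty$. Moreover, for some $M>0$ and all $t\in(0,\Tm)$,
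\begin{equation}\label{rate}
\|u(t)\|_\infty\ge\frac1{M(\Tm-t)},\qquad u(x,t)\le\frac M{|x|^2},\qquad\|\nabla\w(t)\|_2\le M .
\end{equation}
Also $\|u(t)\|_p\to\infty$ as $t\to\Tm$ for every $p>3/2$.
\end{theorem}

Let $\Omega_J$, $J\ge1$, be the domain built in the same way from $B_0,\dots,B_J$ only. It is smooth, and its principal curvatures are $O(\lambda^{-J})$ as $J\to\infty$.

\begin{theorem}\label{smooth}
Let $\eps,v_*,\mu,\g,r$ and $\bar u=\bar u(z)$ be as in Theorem \ref{main}. There are $c,T>0$ such that, for every $J$, the solution in $r\Omega_J$ with initial density $\bar u$ satisfies $\|u(t)\|_\infty\ge c\lambda^{-2J}$ at some time $t\le T$.
\end{theorem}

\begin{remark}
We comment on the scope of these results.
\begin{itemize}
\item The case $\g=0$ gives blow-up for \eqref{ks}. Smooth and strictly positive initial densities are allowed. By \eqref{par}, $v_*$ is of order $\ln(1/\eps)$.
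\item By \eqref{rate}, the origin is the only blow-up point of $u$, and the velocity stays bounded in $H^1$. The singularity is unrelated to the regularity problem for the Navier--Stokes equations.
\item The domain depends on $\eps$, and its boundary is not a Lipschitz \emph{graph} near $0$. We do not decide whether blow-up can occur in a fixed smooth three-dimensional domain. Theorem \ref{smooth} shows that any a priori bound for $u$ in smooth domains must grow at least like the square of the curvature.
\end{itemize}
\end{remark}

\section{Estimates in the chambers and tubes}\label{s3}

In this section and the next we work in $\Omega$ and assume that
\begin{equation}\label{small}
|\g|+\|u_0-\bar u_0\|_\infty\le\delta .
\end{equation}
In this section we also fix $t_*<\Tm$ with $t_*\le2K\tau_0$ and assume that
\begin{equation}\label{H}
u(x,t)\le e^{3\chi}d\,|x|^{-2}\qquad\text{in }\Omega\times(0,t_*].
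\end{equation}
All times considered lie in $[0,t_*]$.

Let $V\in[0,\chi]$ solve the oxygen equation without transport,
\[
V_t=\eps\Delta V-uV,\qquad V=\chi\ \text{ on }\partial\Omega\text{ and at }t=0 .
\]
With $a=ue^{-V}$ and $\bb=\w+\nabla(v-V)$, the equation for $u$ reads
\begin{equation}\label{ua}
u_t=\nabla\cdot(e^V\nabla a-u\bb),\qquad\text{with zero total flux through }\partial\Omega .
\end{equation}
The scaling
\begin{equation}\label{scal}
(u,v,\w)\mapsto(r^2u,\,v,\,r\w)(rx,r^2t),\qquad\g\mapsto r\g,
\end{equation}
preserves the equations. To work \emph{at unit scale} means to apply it with $r=r_j$. This replaces $r_{j+i},d_{j+i},\tau_{j+i}$ by $r_i,d_i,\tau_i$.

\begin{lemma}\label{coef}
We have
\[
\|\nabla\w\|_2\le C_\chi\delta,\qquad|\nabla(v-V)|\le\frac{C_\chi\delta}{|x|},\qquad|\nabla V|\le\frac P{h|x|},\qquad|V_t|\le\frac h{|x|^2}.
\]
\end{lemma}

\begin{proof}
By \eqref{H}, $\|u\|_{4/3}\le C_\chi$. Apply \eqref{A2} with $p=4/3$ to $u\g$ and with $p=3/2$ to $\w\cdot\nabla\w$. The continuous function $y(t)=\sup_{s\le t}\|\nabla\w(s)\|_2$ then satisfies $y\le C_\chi(\delta+y^2)$ and $y(0)=0$. This gives the first bound.

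Apply the local estimate (T1) of Appendix \ref{tools} to $\chi-V$, on cylinders of radius $h|x|$ and duration $h^2|x|^2/\eps$. Since $h^2d/\eps\le1$, the rescaled source is at most $P$. Hence $|\nabla V|\le P/(h|x|)$, and the H\"older norm of $V$ on these cylinders, after rescaling, is at most $P$. The same estimate with the drift $\w\in L^\infty_tL^6_x$ gives $|\nabla v|\le C_\chi/|x|$.

The difference $\tilde v=v-V$ has zero data and solves $\tilde v_t-\eps\Delta\tilde v+u\tilde v=-\w\cdot\nabla v$. Hardy's inequality gives $\|\w\cdot\nabla v\|_2\le C_\chi\delta$. The heat kernel of $\mathbb R^3$ has $L^2$ norm $c_0t^{-3/4}$, so comparison yields $|\tilde v|\le C_\chi\delta$. Another use of (T1) gives the second bound.

It remains to estimate $V_t$. On cylinders of radius $h^2|y|$ and duration $h^4|y|^2$ about a point $y$, the rescaled drift $\nabla V+\bb$ has norm at most $1$ in $L^\infty_tL^6_x$. So (T2) applies to $u$. For $f=uV$ and some $\vartheta=\vartheta(\lambda)\in(0,1/4]$ we obtain $|f(y,t)|\le Ph^2|y|^{-2}$ and
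\[
|f(y,t)-f(y,t-\sigma)|\le\frac{Ph^2}{|y|^2}\Big[\Big(\frac\sigma t\Big)^\vartheta+\Big(\frac{\sigma}{h^4|y|^2}\Big)^\vartheta\Big],\qquad0<\sigma<t .
\]
In terms of the Dirichlet heat semigroup,
\[
-V_t(t)=e^{\eps t\Delta}f(t)+\int_0^t\big(\partial_\sigma e^{\eps\sigma\Delta}\big)\big(f(t-\sigma)-f(t)\big)\,d\sigma .
\]
We use the kernel bounds (T3). For $0<\beta\le5/2$, the average of $|y|^{-\beta}$ against a Gaussian with centre $x$ and variance comparable to $s$ is at most $c_0(|x|^2+s)^{-\beta/2}$. Hence the first term and the range $\sigma\le h^4|x|^2$ contribute at most $Ph^2|x|^{-2}$. The remaining range contributes at most
\[
Ph^2\int_{h^4|x|^2}^\infty\frac{d\sigma}{\sigma(|x|^2+\eps\sigma)}=\frac{Ph^2}{|x|^2}\ln\Big(1+\frac1{\eps h^4}\Big).
\]
The logarithm is at most $9N\chi\le e^\chi$, and \eqref{N} completes the proof.
\end{proof}

Define the averages
\[
\rho_j=\frac1{|B_j|}\int_{B_j}u,\qquad Z_j=\frac1{|B_j|}\int_{B_j}e^V\in[1,e^\chi],\qquad a_j=\frac{\rho_j}{Z_j}.
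\]
With $\cT_{-1}=\emptyset$, set
\[
\cN_j=\cT_{j-1}\cup Q_j\cup\cT_j\cup Q_{j+1}\cup\cT_{j+1},\qquad A_j(t)=d+\sup_{\cN_j\times(0,t)}u .
\]
By Lemma \ref{coef}, in $\cN_j$ at unit scale we have
\begin{equation}\label{unit}
|\nabla V|\le P/h,\qquad|V_t|\le Ch,\qquad\|\bb(t)\|_{L^6(\cN_j)}\le C_\chi\delta .
\end{equation}
We first show that the pressure is almost constant in each chamber.

\begin{lemma}\label{mix}
For all $j\ge0$ and $t>0$,
\begin{align}
|a(\cdot,t)-a_i(t)|&\le\eta A_j(t)&&\text{in }Q_i,\ i=j,j+1,\label{mix1}\\
a(\cdot,t)&\le\sup_{s\le t}\max\{d,a_j(s),a_{j+1}(s)\}+2\eta A_j(t)&&\text{in }\cT_j.\label{mix2}
\end{align}
\end{lemma}

\begin{proof}
Fix $t$. Since \eqref{ua} is linear in $u$ for given $V$ and $\bb$, we may divide $u$ and $\bar u_0$ by $A_j(t)$. We then rescale space and time to unit scale. Thus $0\le u\le1$ in $\cN_j\times(0,t)$. Put $t'=(t-e^{2\chi})_+$.

\emph{Step 1: removal of the drift $\bb$.} Let $\tilde u$ solve $\tilde u_t=\nabla\cdot(\nabla\tilde u-\tilde u\nabla V-u\bb)$ in $\cN_j\times(t',t)$ with zero total flux. Its initial value is $0$ if $t'>0$, and $u_0-\bar u_0$ if $t'=0$. By (T2), \eqref{small} and \eqref{unit}, $|\tilde u|\le C_\chi\delta$. The function $\alpha=e^{-V}(u-\tilde u)$ satisfies $|\alpha|\le2$, $|\alpha-a|\le C_\chi\delta$ and
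\begin{equation}\label{al}
e^V\alpha_t=\nabla\cdot(e^V\nabla\alpha)-e^VV_t\alpha,\qquad\partial_\nu\alpha=0\ \text{ on }\partial\Omega\cap\partial\cN_j .
\end{equation}
If $t'=0$, then $\alpha(0)$ is a function of $z$, constant on each chamber, with $C^2$ norm at most $C$. In both cases, (T1) on cylinders of radius $h/P$ gives
\begin{equation}\label{lip}
|\nabla\alpha(\cdot,t)|\le P/h\qquad\text{in }Q_j\cup\cT_j\cup Q_{j+1}.
\end{equation}

\emph{Step 2: the Dirichlet integral.} Let $Q=Q_i$ and $B=B_i$. Choose cutoffs $\zeta(z),\zeta_1(z)$ with derivatives bounded by $C$. Both equal $1$ on $Q$ and vanish near the far ends of the adjacent tubes and beyond, and $\zeta=1$ on the support of $\zeta_1$. The support of $\zeta$ has volume at most $Ch^2$ outside $B$. Let $\bar\alpha$ be the mean of $\alpha$ with weight $\zeta^2e^V$, and set
\[
\mathcal E=\int\zeta^2e^V(\alpha-\bar\alpha)^2,\qquad\mathcal D=\int\zeta^2e^V|\nabla\alpha|^2,\qquad\mathcal D_1=\int\zeta_1^2e^V|\nabla\alpha|^2 .
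\]
By \eqref{al} and \eqref{unit},
\[
\mathcal E'=-2\int e^V\nabla\alpha\cdot\nabla\big(\zeta^2(\alpha-\bar\alpha)\big)-\int\zeta^2e^VV_t(\alpha^2-\bar\alpha^2)\le-\mathcal D+Ph^2+Ph\,\mathcal E^{1/2}.
\]
Let $\alpha_B$ be the ordinary mean of $\alpha$ on $B$. The Poincar\'e inequality in $B$ gives
\[
\mathcal E\le e^\chi\int\zeta^2(\alpha-\alpha_B)^2\le Ce^\chi\mathcal D+Ph^2.
\]
Therefore
\[
\mathcal E'+\tfrac12\mathcal D+C^{-1}e^{-\chi}\mathcal E\le Ph^2 .
\]
If $t'=0$, then $\mathcal E(0)+\mathcal D_1(0)\le Ph^2$. If $t'>0$, then $\mathcal E(t')\le P$, and by time $t-1$ this is damped by the factor $\exp(-e^\chi/C)\le h^2$. In both cases $\mathcal E\le Ph^2$ on $[(t-1)_+,t]$, and the integral of $\mathcal D$ over this interval is at most $Ph^2$. Testing \eqref{al} with $\zeta_1^2\alpha_t$ gives
\[
\mathcal D_1'\le Ch\mathcal D_1-2\int\zeta_1^2e^V\alpha_t(\alpha_t+V_t\alpha)-4\int\zeta_1e^V\alpha_t\nabla\zeta_1\cdot\nabla\alpha\le C\mathcal D+Ph^2 .
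\]
If $t<1$ we integrate from $0$. Otherwise we integrate from a time in $(t-1,t)$ at which $\mathcal D\le Ph^2$. We obtain $\int_Q|\nabla\alpha(t)|^2\le Ph^2$.

\emph{Step 3: the pointwise bound.} Every $x\in Q$ lies in the closure of a set $O\subset Q$ with $|O\cap B|\ge h^3/C$, such that $h^{-1}O$ is a domain of bounded size and Lipschitz character. Indeed, we may take a ball of radius $h$ in $B$, or a collar together with an adjacent piece of $B$. The Poincar\'e inequality in $O$ bounds the mean square oscillation of $\alpha(t)$ on $O$ by $Ph$. The Sobolev inequality in $B$ gives $\|\alpha-\alpha_B\|_{L^6(B)}\le Ph$, so the mean of $|\alpha-\alpha_B|$ on $O\cap B$ is at most $Ph^{1/2}$. Hence $\int_O(\alpha-\alpha_B)^2\le Ph^4$.

If $|\alpha(x,t)-\alpha_B|=s$, then by \eqref{lip} this integral is at least $s^2(sh/P)^3$. Thus $s\le Ph^{1/5}\le\eta/4$. Since $a_i$ is a weighted mean of $a$ on $B$, \eqref{mix1} follows.

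\emph{Step 4: the tube.} Let $M$ be the supremum of $\alpha$ on $(Q_j\cup Q_{j+1})\times(t',t)$. If $t'=0$, enlarge $M$ if necessary so that $\alpha(0)\le M$ in $\cT_j$. Then $(\alpha-M)_+$ vanishes at both ends of $\cT_j$. By \eqref{al} and the Poincar\'e inequality in $z$, the quantity $\mathcal F=\int_{\cT_j}e^V(\alpha-M)_+^2$ satisfies
\[
\mathcal F'+e^{-\chi}\mathcal F\le Ph^2\mathcal F^{1/2}.
\]
As in Step 2, $\mathcal F(t)\le Ph^4$. As in Step 3, $\alpha(t)\le M+Ph^{1/5}$ in $\cT_j$. Combining this with \eqref{mix1} at earlier times gives \eqref{mix2}.
\end{proof}

Next we derive Ohm's law for the tubes. Let $\varphi_j(\cdot,t)$ minimize $\int_{\cT_j}e^{V(\cdot,t)}|\nabla\varphi|^2$ among functions equal to $0$ at $z=z_j^+$ and to $1$ at $z=z_j^-$. The minimum value $G_j(t)$ is the \emph{conductance} of the tube. We have $0\le\varphi_j\le1$. Extend $\varphi_j$ by $0$ above the tube and by $1$ below it, and put $\varphi_{-1}=1$. Set
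\[
m_j(t)=\int_\Omega u\,\varphi_{j-1},\qquad n_j=\frac{m_j}{|B_j|}.
\]
Thus $m_j$ is essentially the mass in $Q_j$ and in all smaller chambers.

\begin{lemma}\label{ohm}
We have $h^2r_j\le G_j\le7\kappa r_j$. The functions $m_j$ are absolutely continuous, and
\begin{gather}
m_{j+1}'=G_j\,(a_j-a_{j+1}+e_j),\qquad|e_j|\le3\eta A_j,\label{ohm1}\\
\rho_j\le n_j-\lambda^3n_{j+1}\le\rho_j+\eta A_j .\label{ohm2}
\end{gather}
\end{lemma}

\begin{proof}
The bounds on $G_j$ hold because $1\le e^V\le e^\chi$ and the length of $\cT_j$ lies in $[r_j/2,r_j]$. The function $\varphi_{j-1}-\varphi_j$ takes values in $[0,1]$ and equals $1$ on $B_j$. Its support has volume at most $Ch^2r_j^3$ outside $B_j$. This gives \eqref{ohm2}.

Work at unit scale and drop the index of $\varphi,G,A$. By \eqref{unit} and the Euler--Lagrange equations,
\[
\|\nabla(\varphi(t)-\varphi(s))\|_2\le\|e^{V(t)}-e^{V(s)}\|_{L^\infty(\cT_j)}\|\nabla\varphi(s)\|_2\le Ph^2|t-s| .
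\]
So we may test \eqref{ua} with $\varphi$. With $\mathcal L(f)=\int_{\cT_j}e^V\nabla f\cdot\nabla\varphi$, this gives
\[
m_{j+1}'=-\mathcal L(a)+\int u\,\bb\cdot\nabla\varphi+\int u\,\varphi_t .
\]
The last two terms are bounded by $(C_\chi\delta+Ph^3)A\le\eta AG$.

Suppose that $f\ge0$ at the end where $\varphi=1$ and $f\le0$ at the end where $\varphi=0$. For $s>0$, the truncation of $\varphi+sf$ to $[0,1]$ is admissible. So $\varphi+sf$ has energy at least $G$, and therefore $\mathcal L(f)\ge0$. By \eqref{mix1} this applies to
\[
f=\pm\big(a-a_j(1-\varphi)-a_{j+1}\varphi\big)+\eta A(2\varphi-1).
\]
Since $\mathcal L(\varphi)=G$, we get $|\mathcal L(a)-G(a_{j+1}-a_j)|\le2\eta AG$. This proves \eqref{ohm1}.
\end{proof}

The next lemma is the diode property. Its point is the factor $\lambda^{1/8}$ in (ii). The bound $G_j\le7\kappa r_j$ alone would give the same estimate without that factor, and would not prevent $Q_{j+1}$ from emptying backwards.

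\begin{lemma}\label{diode}
\textup{(i)} If $a\le2Kd_j$ in $\cT_j\times(0,t)$, then $G_j(t)\ge\kappa r_j$.

\textup{(ii)} If $a\le2Kd_{j+1}$ in $\cT_j\times(s,t)$ and $t-s\le K\tau_{j+2}$, then
\[
|n_{j+1}(t)-n_{j+1}(s)|\le c_0\lambda^{1/8}d_{j+1}.
\]
\end{lemma}

\begin{proof}
We work at unit scale.

(i) By \eqref{id}, $uV\le2Kd\chi e^\chi=2K\lambda\eps h^{-2}\le2\eps h^{-2}$ in the tube. The comparison principle gives
\[
\chi-V\le\frac12\Big(1-\frac{|x'|^2}{h^2}\Big)+2\chi\cos\Big(\frac{x_1}h\Big)\big(e^{(z_j^--z)/h}+e^{(z-z_j^+)/h}\big),
\]
because the last term is harmonic, positive, and at least $\chi$ at both ends. Hence $V\ge\chi-1$ at distance at least $\sqrt h$ from the ends. Along each axial line, $\int e^{-V}dz\le e^{1-\chi}+2\sqrt h\le3e^{-\chi}$. The Cauchy--Schwarz inequality on these lines gives $G_j\ge\pi h^2e^\chi/3\ge\kappa$.

(ii) Put $\bar a=2Kd_1$, $\ell=K\tau_2$, $\beta=\lambda^{1/4}$ and $\omega=e^{V-\chi}\le1$. Let
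\[
\Sigma=(\cT_j\cap\{1/3<z<2/3\})\times(s,t).
\]
The oxygen equation implies $\omega_t\le\eps\Delta\omega-e^\chi aV\omega^2$. Test it with $\psi=(1-|x'|^2/h^2)\zeta_2(z)$, where $\zeta_2\in C_c^\infty(1/4,3/4)$ is a fixed cutoff equal to $1$ on $[1/3,2/3]$. Both $\psi$ and $\omega-1$ vanish on the wall, so $\int\psi\Delta\omega=\int(\omega-1)\Delta\psi\le c_0$. Since $\eps\ell\ge h^2$, we obtain
\[
e^\chi\iint_\Sigma aV\omega^2\psi\le c_0(h^2+\eps\ell)\le c_0\eps\ell .
\]
By \eqref{id}, $\eps=\lambda h^2d_1\chi e^\chi$. Thus
\[
\iint_\Sigma\frac a{\bar a}\,\frac V\chi\,\omega^2\psi\le c_0\lambda h^2\ell .
\]
Consider the part of $\Sigma$ where $\psi\ge\beta$ and $\omega a/\bar a\ge\beta$. There $V\ge\chi+\ln\beta\ge\chi/2$, so the integrand is at least $\beta^3/2$. Hence this part has measure at most $c_0\beta h^2\ell$. The same is true of the part where $\psi<\beta$. On the rest of $\Sigma$, $\omega a^2\le\beta\bar a^2$. It follows that
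\begin{equation}\label{gain}
\iint_\Sigma e^Va^2\le c_0\beta\,\bar a^2\kappa\ell .
\end{equation}

Fix $\zeta\in C_c^\infty(1/3,2/3)$ with $\int\zeta^2dz=1$. Test \eqref{ua} with $\zeta^2a$, and use \eqref{unit}, \eqref{gain} and $\beta\ell\ge1$. This gives
\[
\iint_\Sigma\zeta^2e^V|\nabla a|^2\le c_0\kappa\bar a^2+c_0\iint_\Sigma e^Va^2\big(1+|V_t|+|\bb|^2\big)\le c_0\beta\,\bar a^2\kappa\ell .
\]
Now test \eqref{ua} with $\Psi(z)=\int_z^\infty\zeta^2$. By the Cauchy--Schwarz inequality,
\[
\Big|\int\big(u(t)-u(s)\big)\Psi\Big|\le\iint_\Sigma\zeta^2\big(e^V|\nabla a|+u|\bb|\big)\le c_0\beta^{1/2}\,\bar a\kappa\ell .
\]
The functions $\Psi$ and $\varphi_j$ differ only in the tube, which holds mass at most $\pi\kappa\bar a\le c_0\beta^{1/2}\bar a\kappa\ell$. Finally, $\bar a\kappa\ell=2K^2r_1^3d_1$, and (ii) follows.
\end{proof}

The last lemma describes the oxygen in a ball. The factor $Z_j$ stays very large until $\int\rho_j\,dt$ is of order $\Lambda$, and then it drops to order one. Set
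\[
\Theta_j(t)=h+\frac52\int_0^te^{-\eps(t-s)/r_j^2}\rho_j(s)\,ds .
\]

\begin{lemma}\label{oxy}
\textup{(i)} If $\Theta_j(t)\le1/\chi$, then $Z_j(t)\ge e^\chi/10$. If $\Theta_j(t)\le\Lambda/2$, then $Z_j(t)\ge\exp(\chi^{1/3})$.

\textup{(ii)} Let $s<t\le s+2K\tau_j$ and $A_j(t)\le e^{3\chi}d_j$. If $\int_s^ta_j\le1$, then $\int_s^t\rho_j\le4\Lambda$. If $\int_s^ta_j\ge1$, then $Z_j(t)\le9$.
\end{lemma}

\begin{proof}
Work at unit scale, and write $B=B_j$. Let $\psi=1-|x-(0,0,2)|^2$, so that $\int_B\psi=\frac25|B|$.

(i) The function $\theta=\ln\frac{\chi+1}{V+1}$ satisfies $0\le\theta\le2\Lambda$ and $\theta_t\le\eps\Delta\theta+u$. It vanishes on $\partial B$ outside a set of area at most $Ch^2$. Hence
\[
\int_B\psi\Delta\theta=-6\int_B\theta+2\int_{\partial B}\theta\le-\int_B\psi\theta+Ch^2\Lambda .
\]
The mean $\bar\theta$ of $\theta$ with weight $\psi$ therefore satisfies $\bar\theta'\le-\eps\bar\theta+\eps h+\frac52\rho_j$ and $\bar\theta(0)=0$. So $\bar\theta\le\Theta_j$. Since $e^V$ is a convex decreasing function of $\theta$, Jensen's inequality gives
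\[
Z_j\ge\tfrac25\exp\big((\chi+1)e^{-\Theta_j}-1\big).
\]
Both assertions follow.

(ii) Let $Y$ solve $Y'=-Ye^Y$ with $Y(0)=\chi$. On $[s,t]$ put
\[
S(t')=\int_s^{t'}a_j,\qquad\tilde S(t')=\int_s^{t'}(a_j-\eta A_j)_+ .
\]
Then $0\le S-\tilde S\le2K\Lambda e^{-3\chi}\le e^{-2\chi}$. By \eqref{mix1}, $V_t\le\eps\Delta V-\tilde S'Ve^V$ in $B$. Hence $q=(V-Y(\tilde S))_+$ satisfies $q_t\le\eps\Delta q$ in $B$, with $0\le q\le\chi$ and $q(s)=0$. Testing with $\psi^2$ gives $\int_Bq\psi^2\le C\chi\eps\tau_0\le Ph^2$. Splitting $B$ at $\psi=h^{2/3}$, we get $\int_Bq\le Ph^{2/3}$. Since $|Y'|\le\chi e^\chi$,
\[
Z_j\le e^{Y(\tilde S)}+Ph^{2/3}\le3e^{Y(S)}\qquad\text{on }[s,t].
\]
The relation $\int_{Y(1)}^\chi y^{-1}e^{-y}dy=1$ shows that $1/10<Y(1)<1$. If $S(t)\ge1$, then $Z_j(t)\le3e<9$. If $S(t)\le1$, then
\[
\int_s^t\rho_j=\int_s^tZ_jS'\le3\int_0^1e^{Y(\sigma)}d\sigma=3\ln\frac\chi{Y(1)}\le4\Lambda .\qedhere
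\]
\end{proof}

\section{Finite-time blow-up}\label{s4}

\subsection{Reformulation as an induction over scales}
With $c_0$ from Lemma \ref{diode}(ii), we choose $\lambda$ so small that
\begin{equation}\label{lam}
40\,\lambda^{1/(5N)}\le\tfrac12,\qquad c_0\lambda^{1/8}+K\lambda\le10^{-4}.
\end{equation}
In the $k$-th phase of the cascade, $B_k$ is filled and its oxygen is used up. The following envelopes bound the solution during that phase:
\[
D_j^k=\begin{cases}d_j,&j\le k,\\ 40^{j-k}d_k,&j>k,\end{cases}
\qquad
E_j^k=\begin{cases}Kd_j,&j\le k,\\ \Lambda^{-1/2}d_k,&j=k+1,\\ \chi^{-2}d_k,&j=k+2,\\ e^{-\chi/2}D_j^k,&j\ge k+3.\end{cases}
\]
Both are nondecreasing in $k$. We have $d\le D_j^k\le d_j$, $D_j^k\le D_{j+1}^k\le\lambda^{-2}D_j^k$ and $E_j^k\le KD_j^k$. For $j\ge k\ge1$ we also have $E_j^{k-1}\le\frac14E_j^k$.

\begin{proposition}\label{casc}
Assume \eqref{small}. There are times $0=t_{-1}<t_0<t_1<\dots<\Tm$ such that for every $k\ge0$:
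\begin{enumerate}
\item[(a)] $\tau_k/K\le t_k-t_{k-1}\le K\tau_k$ and $\int_{t_{k-1}}^{t_k}a_k\,dt=1$;
\item[(b)] on $(0,t_k]$, for all $j\ge0$, we have $n_j\le\frac12E_j^k$, and $u\le\frac12e^{2\chi}D_j^k$ in $Q_j\cup\cT_j$;
\item[(c)] $d_k/400\le\rho_k(t_k)\le n_k(t_k)\le5\sqrt K\,d_k$;
\item[(d)] if $k\ge1$, then $\rho_{k-1}\ge d_{k-1}/500$ on $[t_{k-1},t_k]$.
\end{enumerate}
\end{proposition}

\subsection{A priori estimates}
Fix $k\ge0$, and suppose that $t_0,\dots,t_{k-1}$ have been found. Put $S(t)=\int_{t_{k-1}}^ta_k$. Let $t^*$ be the supremum of the times $t<\Tm$ with $t\le t_{k-1}+K\tau_k$ and $S(t)\le1$ such that, on $(0,t]$,
\begin{equation}\label{boot}
n_j\le E_j^k,\qquad u\le e^{2\chi}D_j^k\ \text{ in }Q_j\cup\cT_j\qquad(j\ge0).
\end{equation}
Conservation of mass gives $n_0=(1+o(1))d$. Also $n_1(0)\le Ch^2d+C\delta$, and $n_j(0)\le C\delta$ for $j\ge2$. From this if $k=0$, and from (b) if $k\ge1$, the bounds \eqref{boot} hold with an extra factor $\frac12$ at time $t_{k-1}$, and
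\begin{equation}\label{start}
n_j(t_{k-1})\le\tfrac14E_j^k\qquad(j\ge k).
\end{equation}
On compact subintervals of $[0,\Tm)$, only finitely many of the conditions \eqref{boot} can fail. Indeed, $n_j\le C\|u\|_\infty$, while $D_j^k,E_j^k\to\infty$ as $j\to\infty$. The continuity properties in Proposition \ref{loc} therefore give $t^*>t_{k-1}$.

For $t<t^*$ we have $t\le2K\tau_0$, and \eqref{H} holds. So Section \ref{s3} applies. Moreover,
\begin{equation}\label{basic}
A_j\le e^{3\chi}D_j^k,\qquad\eta A_j\le e^{-3\chi}D_j^k,\qquad 0\le a_j\le\rho_j\le n_j\le E_j^k .
\end{equation}
By \eqref{id}, equation \eqref{ohm1} takes the form
\begin{equation}\label{ode}
\frac{\tau_j\,n_j'}{d_j}=\gamma_j\,\frac{a_{j-1}-a_j+e_{j-1}}{d_{j-1}},\qquad\gamma_j=\frac{3\,G_{j-1}}{4\pi\kappa r_{j-1}}\in\Big(0,\frac74\Big),\qquad|e_{j-1}|\le3e^{-3\chi}D_{j-1}^k
\end{equation}
for $j\ge1$. The next three lemmas concern times $t\in[t_{k-1},t^*)$. We use the variables
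\[
\sigma=\frac{t-t_{k-1}}{\tau_k}\le K,\qquad y(\sigma)=\frac{n_k(t)}{d_k},\qquad I(\sigma)=\frac1\Lambda\int_{t_{k-1}}^t\rho_k .
\]
By \eqref{ohm2}, \eqref{basic} and Lemma \ref{oxy}(ii),
\begin{equation}\label{I}
y-o(1)\le I'=\rho_k/d_k\le y,\qquad I\le4 .
\end{equation}

\begin{lemma}\label{fresh}
We have $Z_j\ge e^\chi/10$ for $j\ge k+2$, and $Z_{k+1}\ge\exp(\chi^{1/3})$. As long as $I\le1/6$, also $Z_k\ge\exp(\chi^{1/3})$.
\end{lemma}

\begin{proof}
During the $i$-th phase, $i\le k$, we have $\rho_j\le E_j^i$. So this phase contributes at most $E_j^i\min\{K\tau_i,r_j^2/\eps\}$ to the integral in $\Theta_j$. If $l=j-i\ge3$, then, since $d/\eps\le h^{-2}$, the contribution is at most
\[
e^{-\chi/2}40^l\min\{K\Lambda,\lambda^{2l}h^{-2}\}\le K\Lambda e^{-\chi/2}40^l(\lambda^{2l}h^{-2})^{1/(10N)}\le K\Lambda e^{-3\chi/10}2^{-l}.
\]
The last step uses \eqref{lam}. The phases $i=j-2$ and $i=j-1$ contribute at most $K\Lambda\chi^{-2}$ and $K\Lambda^{1/2}$, respectively. Hence
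\[
\Theta_j\le1/\chi\quad(j\ge k+2),\qquad\Theta_{k+1}\le3K\Lambda^{1/2},\qquad\Theta_k\le3K\Lambda^{1/2}+\tfrac52\Lambda I .
\]
Now apply Lemma \ref{oxy}(i).
\end{proof}

\begin{lemma}\label{upper}
The bounds \eqref{boot} hold with an extra factor $\frac12$, and $y\le5\sqrt K$.
\end{lemma}

\begin{proof}
\emph{The density.} By Lemma \ref{mix} and \eqref{basic}, $a\le2K\lambda^{-2}D_j^k$ in $Q_j\cup\cT_j$. Hence $u\le e^\chi a\le\frac12e^{2\chi}D_j^k$ there.

\emph{The indices $k+1,k+2,k+3$.} We have $S\le1$. Lemma \ref{fresh} gives $a_{k+1}\le\exp(-\chi^{1/3})d_k$ and $a_{k+2}\le10e^{-\chi}d_k$. Drop the term $-a_j$ in \eqref{ode} and integrate from $t_{k-1}$. The increments of $n_{k+1},n_{k+2},n_{k+3}$ are at most
\[
C\Lambda^{-1}d_k,\qquad C\exp(-\chi^{1/3})\,d_k,\qquad Ce^{-\chi}d_k,
\]
respectively. Each is $o(1)$ times the corresponding $E_j^k$, so \eqref{start} gives the claim.

\emph{The indices $j\ge k+4$.} Consider a time at which $n_j\ge\frac25E_j^k$. By \eqref{ohm2},
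\[
\rho_j\ge\big(\tfrac25-40\lambda^3-e^{-5\chi/2}\big)E_j^k\ge\tfrac13E_j^k,
\]
so $a_j\ge\frac13e^{-\chi}E_j^k$. By Lemma \ref{fresh}, $a_{j-1}\le10e^{-\chi}E_{j-1}^k=\frac14e^{-\chi}E_j^k$. Also $|e_{j-1}|\le3e^{-5\chi/2}E_j^k$. Thus $n_j'<0$ at almost every such time. With \eqref{start}, this gives $n_j\le\frac25E_j^k$.

\emph{The indices $j\le k$.} For $j=0$ we have $n_0\le2d$. For $1\le j\le k$, \eqref{ode} gives $n_j'\le2Kd_j/\tau_j$. If $j<k$, then $t-t_j\le2K\lambda^2\tau_j$, and (c) yields
\[
n_j\le(5\sqrt K+4K^2\lambda^2)d_j\le\tfrac12Kd_j .
\]
If $j=k\ge1$, then $(y^2)'\le4Ky$, and $y(0)=o(1)$ by (b). By \eqref{I}, $\int y\,d\sigma\le5$. Hence $y^2\le20K+1$, and $y\le5\sqrt K\le K/2$.
\end{proof}

\begin{lemma}\label{lower}
If $k\ge1$, then $\rho_{k-1}\ge d_{k-1}/500$. For every $k\ge0$, we have $\rho_k\ge d_k/250$ whenever $I\ge1/6$, and $t^*-t_{k-1}\le1100\,\tau_k$.
\end{lemma}

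\begin{proof}
If $k=0$, then $y=1+o(1)$, and the claims follow from \eqref{I}. Let $k\ge1$.

\emph{Step 1: the ball $B_{k-1}$ keeps its pressure.} We claim that
\[
n_{k-1}(t)\ge\big(\tfrac1{400}-c_0\lambda^{1/8}\big)d_{k-1}.
\]
For $k=1$ this follows from conservation of mass. For $k\ge2$, \eqref{mix2} and \eqref{basic} give $a\le2Kd_{k-1}$ in $\cT_{k-2}$. The claim then follows from (c) and Lemma \ref{diode}(ii) with $j=k-2$. By \eqref{ohm2} and \eqref{lam},
\[
\rho_{k-1}\ge\big(\tfrac1{400}-c_0\lambda^{1/8}-K\lambda-e^{-3\chi}\big)d_{k-1}\ge\tfrac9{4000}\,d_{k-1}.
\]
This proves the first assertion. By (a) and Lemma \ref{oxy}(ii) with $s=t_{k-2}$, we have $Z_{k-1}\le9$. Hence
\[
a_{k-1}\ge d_{k-1}/4000 .
\]

\emph{Step 2: the ball $B_k$ fills.} Suppose that $I\le1/6$ at time $t$. Then $a_k=o(1)d_{k-1}$ on $(0,t)$, by (b) before $t_{k-1}$ and by Lemma \ref{fresh} afterwards. So \eqref{mix2} gives $a\le2Kd_{k-1}$ in $\cT_{k-1}\times(0,t)$, and Lemma \ref{diode}(i) gives $\gamma_k\ge3/(4\pi)$. By \eqref{ode},
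\[
y'\ge\frac3{4\pi}\Big(\frac1{4000}-o(1)\Big)\ge\frac1{20000}.
\]
By \eqref{I}, $I\ge\sigma^2/40000-o(1)$, so $\sigma\le100$ throughout this stage. If $I$ reaches $1/6$, first at $\sigma_1$, then
\[
y(\sigma_1)^2\ge\frac1{10000}\int_0^{\sigma_1}y\,d\sigma\ge\frac1{60000},\qquad\text{so}\quad y(\sigma_1)\ge\frac1{245}.
\]

\emph{Step 3: the ball $B_k$ stays filled.} By \eqref{ode}, $y'\ge-2(a_k+|e_{k-1}|)/d_{k-1}$. Since $S\le1$, the total decrease of $y$ is at most $C/\Lambda+Ce^{-3\chi}=o(1)$. Hence $I'=\rho_k/d_k\ge1/250$ for $\sigma\ge\sigma_1$. As $I\le4$, we get $\sigma-\sigma_1\le1000$.
\end{proof}

\subsection{Proof of Proposition \ref{casc}}
By \eqref{lam}, $40^j\le r_j^{-1/5}$. So for the fixed $k$ under consideration, \eqref{boot} bounds $u$ on $(0,t^*)$ by a multiple of $|x|^{-1/5}\in L^{12}(\Omega)$. Lemma \ref{coef} bounds $\|\nabla\w\|_2$. Proposition \ref{loc} then gives $t^*<\Tm$.

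By Lemma \ref{upper}, the bounds \eqref{boot} persist slightly beyond $t^*$. By Lemma \ref{lower}, $t^*<t_{k-1}+K\tau_k$. The definition of $t^*$ therefore forces $S(t^*)=1$. Set $t_k=t^*$.

As long as $I\le1/6$, Lemma \ref{fresh} gives $S\le\Lambda\exp(-\chi^{1/3})<1$. Hence $I>1/6$ at time $t_k$. Since $I'\le5\sqrt K$, we get $t_k-t_{k-1}\ge\tau_k/(30\sqrt K)\ge\tau_k/K$. This proves (a). Properties (b), (c) and (d) follow from Lemmas \ref{upper} and \ref{lower}. The induction is complete. \qed

\subsection{Proof of Theorem \ref{main}}
By \eqref{par}, $\eps=\chi(\ln\chi)e^{(2-4N)\chi}$. Every sufficiently small $\eps$ is therefore attained by an admissible $\chi$. The domain does not depend on $\mu$ or $\g$. The scaling \eqref{scal} turns the problem in $r\Omega$ into the problem in $\Omega$ with gravity $r\g$. So it suffices to take $r|\g|\le\delta/2$ and $\bar u=r^{-2}\bar u_0(\cdot/r)$, and to argue in $\Omega$ under \eqref{small}.

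Let $T=\lim t_k\le2K\tau_0$. Then $T\le\Tm$. For $t\in[t_{k-1},t_k]$ with $k\ge1$, (d) gives
\[
\|u(t)\|_p\ge|B_{k-1}|^{1/p}\rho_{k-1}(t)\ge\frac d{500}\,r_{k-1}^{3/p-2},\qquad1\le p\le\infty .
\]
For $p>3/2$ this tends to infinity with $k$. Hence $\Tm=T<\infty$. By (a), for the same $t$ we have $T-t\ge\tau_{k+1}/K$, so
\[
(T-t)\|u(t)\|_\infty\ge\frac{\lambda^4\Lambda}{500K}.
\]
On $[0,t_0]$ a positive lower bound follows from conservation of mass. The other two estimates in \eqref{rate} follow from (b) and Lemma \ref{coef}. \qed

\subsection{Proof of Theorem \ref{smooth}}
In $\Omega_J$ we omit the tubes $\cT_j$ with $j\ge J$ and the chambers $Q_j$ with $j>J$, and we put $\varphi_J=0$ and $n_{J+1}=0$. Lemma \ref{coef} uses \eqref{A2}, (T3) and Hardy's inequality, whose constants do not depend on the domain. Apart from these, Section \ref{s3} is local, and at unit scale the sets $\cN_j$ have only finitely many shapes. Hence Section \ref{s3} holds in $\Omega_J$ with constants independent of $J$. So does the induction above for $k\le J$, with \eqref{boot} imposed for $j\le J$. It gives $\rho_J(t_J)\ge d\lambda^{-2J}/400$ with $t_J\le2K\tau_0$. The scaling \eqref{scal} finishes the proof. \qed

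\appendix
\section{Local existence}

In the appendices, $C$ may depend on the domain, on the parameters and on an upper bound for the time, unless stated otherwise.

\begin{proposition}\label{loc}
In $\Omega$ or $\Omega_J$, the problem \eqref{sys}, \eqref{bc}, \eqref{ic} has a unique bounded solution on a maximal interval $[0,\Tm)$. It satisfies $u\ge0$, $0\le v\le v_*$ and $\int u=\int u_0$. The map $t\mapsto u(t)\in L^\infty$ is continuous for $t>0$, and $\limsup_{t\to0}\|u(t)\|_\infty\le\|u_0\|_\infty$. If $\Tm<\infty$, then $\|u\|_{12}+\|\nabla\w\|_2$ is unbounded on $(0,\Tm)$.
\end{proposition}

\begin{proof}
We need three linear estimates. The domain lies in $\{z>0\}$, so comparison with the half-space gives $|e^{t\Delta}f|\le Ct^{-1/4}\min\{1,|x|/\sqrt t\}\|f\|_6$ for the Dirichlet semigroup. Apply (T1) on cylinders whose radius is a small multiple of $\min\{|x|,\sqrt t\}$. This yields
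\begin{equation}\label{A1}
\|e^{\eps t\Delta}f\|_{W^{1,\infty}}\le Ct^{-3/4}\|f\|_6 .
\end{equation}
Let $\mathcal A$ be the Stokes operator and $\mathbb P$ the Leray projection. The spectral theorem gives $\|\nabla e^{-t\mathcal A}\mathbb Pf\|_2\le t^{-1/2}\|f\|_2$. With the Gagliardo--Nirenberg inequality in $H^1_0$ and duality, we get
\begin{equation}\label{A2}
\|\nabla e^{-\mu t\mathcal A}\mathbb Pf\|_2\le c_0(\mu t)^{-\frac12-\frac32(\frac1p-\frac12)}\|f\|_p,\qquad\tfrac65\le p\le2 .
\end{equation}
Finally, let $U_t=\nabla\cdot(\nabla U-F)$ with zero total flux, and let $\Delta_{\mathrm{Neu}}$ be the Neumann Laplacian. By (T2),
\begin{equation}\label{A3}
\|U(t)-e^{t\Delta_{\mathrm{Neu}}}U(0)\|_\infty\le Ct^{1/10}\sup_{s<t}\|F(s)\|_4 .
\end{equation}

Consider the space $X=L^\infty_tL^\infty_x\times L^\infty_tW^{1,\infty}\times C_tH^1_{0,\sigma}$. The terms
\[
u(\nabla v+\w),\qquad uv+\w\cdot\nabla v,\qquad u\g-\w\cdot\nabla\w
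\]
define maps from $X$ into $L^\infty_tL^4$, $L^\infty_tL^6$ and $L^\infty_tL^{3/2}$, respectively, which are Lipschitz on bounded sets. By \eqref{A1}--\eqref{A3}, the Duhamel map is a contraction on a ball of $X$ for short times. This gives existence and uniqueness. It also gives continuation as long as the $X$ norm stays bounded; when restarting, the earlier part of the Duhamel integral for $v$ is controlled by \eqref{A1}.

The bounds $u\ge0$ and $0\le v\le v_*$ follow from the weak maximum principle, and testing with $1$ gives conservation of mass. The continuity statements follow from \eqref{A3}, because the Neumann semigroup is contractive on $L^\infty$ and maps $L^2$ to $L^\infty$ for $t>0$.

Suppose that $\|u\|_{12}+\|\nabla\w\|_2$ is bounded on a finite interval. Then \eqref{A1} and the singular Gronwall inequality bound $v$ in $W^{1,\infty}$. Hence $u(\nabla v+\w)$ is bounded in $L^4$, and \eqref{A3} bounds $u$. So the solution continues.
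\end{proof}

\section{Some analytic tools}\label{tools}

The following linear estimates are standard. A \emph{unit cylinder} is the product of a unit time interval with the intersection of a unit ball and a domain whose boundary has bounded $C^3$ geometry there. The \emph{half cylinder} has half the radius and the later half of the time interval.

\smallskip\noindent\textbf{(T1)} \cite[Chapter IV]{LSU}, \cite[Chapter VII]{Li}. Let $f$ be a bounded weak solution of $f_t=\Delta f+\mathbf c\cdot\nabla f+cf+F$ in a unit cylinder, with zero Dirichlet or zero Neumann data on the boundary of the domain. Suppose that $\mathbf c,c,F\in L^6_{t,x}$. Then the $W^{2,1}_6$ norm of $f$ on the half cylinder is at most $C(\|f\|_{L^\infty}+\|F\|_{L^6})$. Since $6>5$, the same bound holds for $\sup|\nabla f|$ and for a H\"older norm of $f$. Here $C$ depends only on the geometry and on the norms of $\mathbf c$ and $c$. The estimate extends to the initial time if the initial value is $C^2$ and satisfies the boundary condition, provided its $C^2$ norm is added on the right.

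\smallskip\noindent\textbf{(T2)} \cite[Chapter III]{LSU}, \cite[Chapter VI]{Li}. Let $U_t=\nabla\cdot(\nabla U-U\mathbf c-F)$ in a bounded Lipschitz domain in $\mathbb R^3$, with zero total flux and $\mathbf c\in L^\infty_tL^6_x$. Then
\[
\|U\|_{L^\infty}\le C\big(\|U(0)\|_\infty+\|F\|_{L^{10}_tL^4_x}\big).
\]
Here $C$ depends on the norm of $\mathbf c$, on an upper bound for the time, and on the domain only through its volume and the embedding $H^1\subset L^6$. If $F=0$ and the equation holds in a unit cylinder, then a H\"older norm of $U$ on the half cylinder is at most $C\sup|U|$. The exponent and this constant depend only on the geometry and on the norm of $\mathbf c$.

\smallskip\noindent\textbf{(T3)} \cite{Da}. The Dirichlet heat kernel $p_t$ of any open subset of $\mathbb R^3$ is dominated by the Gauss kernel, and consequently satisfies
\[
p_t(x,y)+t\,|\partial_tp_t(x,y)|\le c_0\,t^{-3/2}e^{-|x-y|^2/(5t)}.
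\]

\end{document}
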